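# Farber's universal complex from the nerve of a convex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber proved that the zeros of a Morse closed 1-form generate a chain complex over a Cohn localization of the group ring, homotopy equivalent to the localized chain complex of the universal cover. We give a short proof that treats all real cohomology classes at once. We cover the universal cover by convex sets with heights, so that a gradient line leaving one set is already inside a lower one. A single cancellation in the chain complex of the nerve then gives the theorem.

## 1. Introduction

Let $M$ be a closed connected smooth manifold, with fundamental group $\pi$ acting on the left on the universal cover $\tilde M$. Let $\omega$ be a closed 1-form on $M$ with nondegenerate zeros, and let $\xi:\pi\to\mathbb R$ be its cohomology class. A matrix over $\mathbb Z\pi$ is *$\xi$-negative* if $\xi(g)<0$ for every group element $g$ occurring in its entries.

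**Theorem** (Farber [F1, Theorem 1.4]). *Let $\rho:\mathbb Z\pi\to R$ be a ring homomorphism such that $\rho(I+Q)$ is invertible for every $\xi$-negative square matrix $Q$. Then $R\otimes_{\mathbb Z\pi}C_*(\tilde M)$ is chain homotopy equivalent to a complex $C^\omega$ of free $R$-modules, where $C^\omega_k$ has a canonical basis in one-to-one correspondence with the zeros of $\omega$ of index $k$.*

As usual, the basis element of a zero is fixed by choosing a lift and an orientation. Farber's second form of the theorem [F1, 1.11] is the case where $R$ is the Cohn localization $\Sigma_\xi^{-1}\mathbb Z\pi$. His third form is deduced at the end of §4.

### Previous proofs

Novikov [N] proposed such a complex over a ring of power series. Over the Novikov–Sikorav completion of $\mathbb Z\pi$, proofs were given by Latour [L] and, for rational classes, by Pajitnov [P]. Later simplifications are collected by Schütz [S2, Appendix A]. These proofs use transverse gradients and concern one particular ring $R$.

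For general $R$, Farber and Ranicki [FR] treated integral classes by cutting $M$ along a regular level and using a handle decomposition of the resulting cobordism; see also [R]. Farber [F1, §§6–8] treated all classes, in the following steps:

1. Write $\omega$ as a suitable positive combination of $r$ integral forms, and cut $M$ along $r$ transverse hypersurfaces.
2. Apply Morse theory for manifolds with corners.
3. Reassemble $M$ from products of cells and cubes, and compute the boundary operator.
4. Choose lifts of the cells that make certain incidence coefficients $\xi$-negative.
5. Perform $r$ successive chain collapses.

The later survey [FS, §1.2] credits the theorem to [FR] and [F1], and I know of no proof for general $R$ that is independent of the cutting construction. There is also an account in the monograph [F2], which I have not compared in detail.

### What is new

The theorem is Farber's; the contribution here is the proof. Its new ingredient is the cover constructed in §2. The proof uses no rational approximation, cutting, corners, transversality or completion, and the rank of $\xi$ plays no role. It does not even use the handle decomposition of an ordinary Morse function, which is the starting point of [FR].

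Besides elementary Riemannian geometry and algebraic topology, we use the Morse lemma and two textbook facts. Call an open subset of a complete Riemannian manifold *convex* if any two of its points are joined by a unique minimizing geodesic of the manifold, and this geodesic lies in the subset. Finite intersections of convex sets are convex, and nonempty convex sets are contractible.

* **Small balls are convex** (J. H. C. Whitehead; see [CE, Theorem 5.14]). In a Riemannian covering of a closed manifold, there is $r_0>0$ such that all open balls of radius less than $r_0$ are convex.
* **Nerve theorem** ([H, 4G.2, 4G.3 and their proofs]). Suppose all nonempty finite intersections in a locally finite open cover of a paracompact space are contractible. Then the map to the nerve defined by a subordinate partition of unity is a homotopy equivalence.

Several ideas are borrowed, although we prove what we need. Lemma 3 is a Conley index computation [C]. Sorting simplices by their highest vertex is the method of descending links of Bestvina and Brady [BB]. The final cancellation is the one in [FR], written as a quotient as in [R]. The matrix in Lemma 4 is $\xi$-regular in the sense of Schütz [S1].

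## 2. A convex cover with heights

The pullback of $\omega$ to $\tilde M$ is $df$, where $f(gx)=f(x)+\xi(g)$. Choose a metric on $M$ that is Euclidean in a Morse chart about each zero, and lift it to $\tilde M$. The flow $\phi_t$ of $-\nabla f$ is lifted from $M$, so it is complete and commutes with $\pi$. Near a critical point $x$ of index $k$, there are Euclidean coordinates $(u,w)\in\mathbb R^k\times\mathbb R^{\dim M-k}$ in which

$$f=f(x)+\tfrac12\left(|w|^2-|u|^2\right),\qquad \phi_t(u,w)=(e^tu,\,e^{-t}w).$$

An *exit point* of an open set $U$ is a point at which a forward trajectory starting in $U$ leaves $U$ for the first time. Let $\operatorname{ex}(U)$ be the supremum of $f$ over the exit points, with $\sup\emptyset=-\infty$.

**Lemma 1.** *Every $x\in\tilde M$ has arbitrarily small convex neighbourhoods $U$ with $\operatorname{ex}(U)<f(x)$.*

*Proof.* If $x$ is critical, take the box $U=\{|u|<2r,\ |w|<r\}$. It is convex for small $r$, since a path between two of its points that leaves the chart is longer than the straight segment. At an exit point we have $|u|=2r$ and $|w|<r$. Hence $\operatorname{ex}(U)\le f(x)-\frac32r^2$.

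If $x$ is regular, take a ball centred slightly below $x$. Precisely, let $c$ be the point at distance $r/2$ from $x$ along the geodesic with initial direction $-\nabla f(x)$. Let $U$ be the open ball of radius $r$ about $c$, with $r$ smaller than $r_0$ and the injectivity radius. The Hessian of $f$ descends to $M$, so its norm is bounded by some $\lambda$. Taylor's formula gives

$$f(c)\le f(x)-\tfrac r2|\nabla f(x)|+\tfrac18\lambda r^2 .$$

Let $y$ be an exit point, and let $\nu$ be the inward unit normal to $\partial U$ at $y$. The trajectory reaches $y$ from inside, so $\langle-\nabla f(y),\nu\rangle\le0$, that is, $df(\nu)\ge0$. By the Gauss lemma, $\nu$ is the initial velocity of the radius from $y$ to $c$. Taylor's formula along this radius gives $f(c)\ge f(y)-\frac12\lambda r^2$. Therefore

$$\operatorname{ex}(U)\le f(x)-\tfrac r2|\nabla f(x)|+\lambda r^2,$$

which is less than $f(x)$ for small $r$. ∎

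For every $x\in\tilde M$, choose such a box or ball $U_x$, with $U_{gx}=gU_x$. Take it so small that its compact closure is disjoint from its other translates and contains no critical point except possibly $x$.

**Lemma 2.** *There are a set $P\subset\tilde M$, consisting of finitely many orbits and containing all critical points, and a height function $h:P\to\mathbb R$ with $h(gx)=h(x)+\xi(g)$, such that:*

* **(a)** *the sets $U_x$, $x\in P$, cover $\tilde M$, and each compact set meets only finitely many of them;*
* **(b)** *if $x\ne z$ in $P$ and $U_x\cap U_z\neq\emptyset$, then $h(x)\ne h(z)$;*
* **(c)** *for $x\in P$, each exit point of $U_x$ lies in some $U_z$ with $z\in P$ and $h(z)<h(x)$.*

*Proof.* For all $x\in\tilde M$, choose numbers $h(x)$ with

$$\operatorname{ex}(U_x)<h(x)<f(x),\qquad h(gx)=h(x)+\xi(g).$$

The open set $U_x^+=U_x\cap\{f>h(x)\}$ contains $x$. Since $M$ is compact, there is a finite union of orbits $P$ such that the sets $U_x^+$, $x\in P$, cover $\tilde M$. A critical point $x$ lies in no $U_z$ with $z\ne x$, so it belongs to $P$. Property (a) holds because the action is properly discontinuous.

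Now lower $h$ by a small constant on each orbit in $P$, keeping $h(x)>\operatorname{ex}(U_x)$, so that different orbits take values in different cosets of the countable group $\xi(\pi)$. This only enlarges the sets $U_x^+$. It gives (b), because distinct members of the cover that meet belong to different orbits.

Finally, an exit point $y$ of $U_x$ lies in some $U_z^+$ with $z\in P$. Then $h(z)<f(y)\le\operatorname{ex}(U_x)<h(x)$, which proves (c). ∎

From now on, the indices $x,z$ range over $P$.

## 3. The homology contributed by one set

Let $A_x=\bigcup_{h(z)<h(x)}U_z$ be the union of the members lower than $U_x$.

**Lemma 3.** *If $x$ is regular, then $H_*(U_x,U_x\cap A_x)=0$. If $x$ is critical of index $k$, this homology is $\mathbb Z$ in degree $k$ and zero in all other degrees.*

*Proof.* Write $U=U_x$, $A=A_x$ and $X=U\cup A$.

We first check that $A$ and $X$ are invariant under the forward flow. Take a compact arc of a trajectory starting in $A$. Among the finitely many members of the cover that it meets, choose one of least height. This member is contained in $A$, and by (c) the arc cannot leave it after meeting it. So the arc ends in $A$, and $A$ is forward invariant. So is $X$, since the exit points of $U$ lie in $A$.

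Let $S$ be the set of points of $X$ whose forward trajectories never meet $A$. These trajectories stay in $U$ forever.

* If $x$ is regular, then $S=\emptyset$. Indeed, on $\overline U$ the function $f$ is bounded and $|\nabla f|$ is bounded away from zero.
* If $x$ is critical, then $S=U\cap\{u=0\}$. Indeed, points with $u\ne0$ leave $U$, while points with $u=0$ converge to $x$. We have $x\notin\overline A$, by (a) and because $x\notin\overline{U_z}$ for $z\ne x$. As $A$ is forward invariant, a trajectory converging to $x$ never meets it.

In both cases $W=X\setminus S=A\cup(U\setminus S)$ is open and forward invariant. It is covered by the open sets $\phi_t^{-1}(A)$, which increase with $t\ge0$. So the flow deforms any singular cycle of the pair $(W,A)$ into $A$, and $H_*(W,A)=0$. Excision, the exact sequence of the triple $(X,W,A)$, and excision again give

$$H_*(U,U\cap A)\cong H_*(X,A)\cong H_*(X,W)\cong H_*(U,U\setminus S).$$

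The last group is zero in the regular case and $H_*(\mathbb R^k,\mathbb R^k\setminus0)$ in the critical case. ∎

## 4. Proof of the theorem

### The nerve

Let $K$ be the nerve of the cover $(U_x)_{x\in P}$, and let $(C,d)$ be its simplicial chain complex. By (b), every simplex can be written uniquely as $[x_0,\dots,x_q]$ with $h(x_0)>\dots>h(x_q)$. The group $\pi$ preserves this ordering, so it acts freely on the simplices. By (a), each vertex lies in only finitely many simplices. Hence $C$ is a finitely generated free $\mathbb Z\pi$-complex.

A partition of unity lifted from $M$ defines an equivariant map $\tilde M\to K$, which is a homotopy equivalence by the nerve theorem. The induced map $M\to K/\pi$ is then an isomorphism on all homotopy groups, hence a homotopy equivalence. Thus

$$C\simeq C_*(\tilde M)\quad\text{over }\mathbb Z\pi. \tag{1}$$

Let $C(x)$ be the finitely generated free abelian group on the simplices with highest vertex $x$, so that $C=\bigoplus_x C(x)$. Write

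$$d=d_0+\delta,$$

where $\delta$ is the term of the boundary that omits the highest vertex (and is zero on vertices). Then $d_0$ preserves $C(x)$, while $\delta$ maps $C(x)$ into $\bigoplus_{h(z)<h(x)}C(z)$.

Let $L_x$ be the nerve of the cover of $U_x\cap A_x$ by the convex sets $U_x\cap U_z$ with $h(z)<h(x)$. Deleting the vertex $x$ identifies $(C(x),-d_0)$ with the augmented chain complex of $L_x$, shifted by one degree. By the nerve theorem and the contractibility of $U_x$,

$$H_q(C(x),d_0)\cong\tilde H_{q-1}(L_x)\cong\tilde H_{q-1}(U_x\cap A_x)\cong H_q(U_x,U_x\cap A_x). \tag{2}$$

Here $\tilde H_{-1}(\emptyset)=\mathbb Z$.

### Splitting

By (2) and Lemma 3, the homology of $(C(x),d_0)$ is free abelian. So is its group of boundaries $B(x)$. We can therefore choose a graded splitting

$$C(x)=F(x)\oplus B(x)\oplus E(x),$$

in which $F(x)\oplus B(x)$ is the group of cycles and $d_0:E(x)\to B(x)$ is an isomorphism. The summand $F(x)$ is isomorphic to the homology. It is zero for regular $x$, and it is $\mathbb Z$ in degree $k$ for a critical point of index $k$. In the latter case, an orientation of the $u$-plane selects a generator.

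Make this choice for one $x$ in each orbit and translate it by $\pi$. Summing over $x$ gives a decomposition

$$C=F\oplus B\oplus E$$

into finitely generated free graded $\mathbb Z\pi$-modules. The module $F_k$ has one basis element for each zero of $\omega$ of index $k$, fixed by a lift and an orientation.

Let $p:C\to B$ be the projection. A subscript $R$ will denote $R\otimes_{\mathbb Z\pi}-$.

**Lemma 4.** *The map $pd:E_R\to B_R$ is an isomorphism.*

*Proof.* On $E$ we have $pd=d_0(1-T)$, where $T=-d_0^{-1}p\delta:E\to E$. It suffices to show that $1-T$ is invertible over $R$.

Choose $\mathbb Z$-bases of the groups $E(x)$, for one $x$ in each orbit. Together they form a $\mathbb Z\pi$-basis $e_1,\dots,e_m$ of $E$, with $e_i\in E(x_i)$. Write $Te_i=\sum_jQ_{ij}e_j$.

The map $\delta$ strictly lowers height, while $p$ and $d_0^{-1}$ preserve it. So if $g$ occurs in $Q_{ij}$, then $h(gx_j)<h(x_i)$. There are only finitely many such triples $(i,j,g)$, so for some $\varepsilon>0$ they all satisfy

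$$\xi(g)\le h(x_i)-h(x_j)-\varepsilon .$$

These inequalities telescope under matrix multiplication: every $g$ occurring in $(Q^N)_{ij}$ satisfies

$$\xi(g)\le h(x_i)-h(x_j)-N\varepsilon .$$

Thus $Q^N$ is $\xi$-negative for large $N$, and $\rho(I-Q^N)$ is invertible. Since

$$I-Q^N=(I-Q)(I+Q+\dots+Q^{N-1})$$

and the two factors commute, $\rho(I-Q)$ is invertible. ∎

### Cancellation

By Lemma 4, $d$ is injective on $E_R$, and $p$ maps $dE_R$ isomorphically onto $B_R$. The kernel of $p$ is $F_R\oplus E_R$, so

$$C_R=F_R\oplus E_R\oplus dE_R .$$

The subcomplex $E_R\oplus dE_R$ is acyclic, because $d$ is injective on $E_R$. Define

$$C^\omega=C_R/(E_R\oplus dE_R).$$

As a graded module, $C^\omega$ is $F_R$, so it has the required basis. The projection $C_R\to C^\omega$ has acyclic kernel. It is therefore a homology isomorphism between bounded complexes of free modules, and hence a chain homotopy equivalence. Together with (1), this proves the theorem. ∎

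### The bimodule form

Farber's third form [F1, 1.13] concerns an $(R,\mathbb Z\pi)$-bimodule $Y$ such that $I+Q$ acts bijectively on $Y^m$ for every $\xi$-negative $m\times m$ matrix $Q$. Let $\mathcal E$ be the ring of $R$-endomorphisms of $Y$, acting on the right. The hypothesis says that the theorem applies to $\mathbb Z\pi\to\mathcal E$. The resulting complex $Y\otimes_{\mathcal E}C^\omega$ is chain homotopy equivalent to $Y\otimes_{\mathbb Z\pi}C_*(\tilde M)$. In degree $k$ it has one copy of $Y$ for each zero of index $k$, as required.

## References

[BB] M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), 445–470.

[CE] J. Cheeger and D. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series 38, AMS, 1978.

[F1] M. Farber, *Morse–Novikov critical point theory, Cohn localization and Dirichlet units*, Commun. Contemp. Math. 1 (1999); arXiv:math/9911157.

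[F2] M. Farber, *Topology of Closed One-Forms*, Mathematical Surveys and Monographs 108, AMS, 2004.

[FR] M. Farber and A. Ranicki, *The Morse–Novikov theory of circle-valued functions and noncommutative localization*, Proc. Steklov Inst. Math. 225 (1999); arXiv:math/9812122.

[FS] M. Farber and D. Schütz, *Closed 1-forms in topology and dynamics*, Russian Math. Surveys 63 (2008); arXiv:0807.3240.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[L] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS 80 (1994), 135–194.

[N] S. P. Novikov, *The Hamiltonian formalism and a multi-valued analogue of Morse theory*, Russian Math. Surveys 37:5 (1982), 1–56.

[P] A. V. Pajitnov, *On the Novikov complex for rational Morse forms*, Ann. Fac. Sci. Toulouse (6) 4 (1995), 297–338.

[R] A. Ranicki, *The algebraic construction of the Novikov complex of a circle-valued Morse function*, Math. Ann. 322 (2002); arXiv:math/9903090.

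[S1] D. Schütz, *Gradient flows of closed 1-forms and their closed orbits*, Forum Math. 14 (2002); arXiv:math/0009055.

[S2] D. Schütz, *Controlled connectivity of closed 1-forms*, Algebr. Geom. Topol. 2 (2002), 171–217.
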